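# The Erdős–Hajnal bound for two crossing edges: from exponent 1/2 to 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Hajnal proved that an $n$-vertex graph with a forbidden induced subgraph has a clique or an independent set of size $2^{\Omega(\sqrt{\log n})}$. The same holds for ordered graphs, where their conjecture of a polynomial bound has an equivalent form. For two crossing edges, an ordered graph on four vertices, we know of no published bound with an exponent above $1/2$. We prove that ordered graphs with no induced pair of crossing edges, or with no induced monotone four-cycle, have a clique or an independent set of size $2^{\Omega((\log n)^{2/3})}$. The proof finds a complete bipartite subgraph whose sides are small but have large neighbourhoods. Inside these neighbourhoods it finds two large sets with no edges between them.

## 1 Introduction

Every graph on $n$ vertices has a clique or an independent set of size $\frac12\log n$ [6]; all logarithms are binary. Erdős and Hajnal [5] showed that forbidding an induced subgraph $H$ raises this to $2^{c\sqrt{\log n}}$, with $c=c(H)>0$, and conjectured a bound of $n^c$. If the latter holds, $H$ is said to have the *Erdős–Hajnal property*. The best general bound, $2^{c\sqrt{\log n\log\log n}}$, is due to Bucić, Nguyen, Scott and Seymour [2]. It has the same exponent $1/2$.

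Many positive results come from *pure pairs*: two disjoint sets with all possible edges between them, or with none. Liebenau and Pilipczuk [8] found pure pairs of linear size in graphs excluding a caterpillar and its complement. Chudnovsky, Scott, Seymour and Spirkl [3] extended this to all forests. Other methods gave the Erdős–Hajnal property for the five-cycle [4] and for all paths [9]. On the negative side, Hajebi [7] disproved the analogue of the conjecture for three or more colours.

An *ordered graph* is a graph with a linear order on its vertices, and induced copies must respect the order. The conjecture is equivalent to its version for ordered graphs [1], and the general bounds above carry over by a theorem of Rödl and Winkler [13]. Pach and Tomon [12] proved the ordered conjecture when a monotone path and its complement are excluded. Nguyen, Scott and Seymour [10] proved it for every ordered graph that, together with its complement, can be built by substitution and by adding leaves.

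On four vertices, one complementary pair escapes these operations. The *monotone four-cycle* $\mathsf C$ has vertices $a<b<c<d$ and edges $ab,bc,cd,ad$. Its complement consists of the two *crossing edges* $ac$ and $bd$. Pach and Tomon [11] found linear pure pairs in sparse ordered graphs without induced crossing edges. In the dense case we know of no published improvement on the general bound. We raise the exponent.

**Theorem 1.1.** *For all sufficiently large $n$, every $n$-vertex ordered graph with no induced copy of $\mathsf C$ has a clique or an independent set of size at least*
$$2^{(\log n)^{2/3}/34}.$$
*The same holds for ordered graphs with no induced pair of crossing edges.*

The two statements are equivalent by complementation. To *substitute* an ordered graph for a vertex $v$ is to replace $v$ by a copy of it that occupies an interval and in which each vertex inherits the neighbours of $v$.

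**Corollary 1.2.** *Let $H$ be obtained by repeated substitution from $\mathsf C$, its complement, and ordered graphs with the Erdős–Hajnal property. Then there is $c>0$ such that every $n$-vertex ordered graph with no induced $H$ has a clique or an independent set of size at least $2^{c(\log n)^{2/3}}$.*

These results fall short of an improved exponent for every forbidden graph, and they do not give a polynomial bound.

The proof is inspired by the *buds* of [8], which are sets with a large neighbourhood. Suppose that all cliques and independent sets have size at most $2^w$, and put $t\approx(\log n)/w$. The known arguments give pure pairs of size $2^{-O(w)}n$, whereas a minimal counterexample only forbids pure pairs of size $2^{-t}n$. This is why they stop at $t\approx w$, that is, at exponent $1/2$. We show that in a minimal counterexample, sets of size $2^{-O(w)}n$ typically have neighbourhoods of the much larger size about $2^{-O(w/t)}n$. We then move a pure pair from two such sets to their neighbourhoods. This gives a contradiction once $t$ exceeds a large multiple of $\sqrt w$.

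Section 2 contains notation and two standard lemmas, Section 3 the proofs, and Section 4 some open questions.

## 2 Preliminaries

Graphs are finite and simple. An ordered graph is *$\mathsf C$-free* if it has no induced copy of $\mathsf C$. Reversing the order preserves this property.

For vertex sets $X,Y$ we write $X<Y$ if every vertex of $X$ precedes every vertex of $Y$. For disjoint nonempty $X,Y$, let $d(X,Y)$ be the number of edges between them divided by $|X||Y|$. The sets are *fully adjacent* if $d(X,Y)=1$ and *anti-adjacent* if $d(X,Y)=0$.

Put $\kappa(G)=\alpha(G)\omega(G)$ and $\kappa(X)=\kappa(G[X])$. Working with a minimal counterexample for this parameter is an idea we take from [4].

The first lemma is the greedy embedding argument of Erdős and Hajnal [5]. We include a proof to fix the constants.

**Lemma 2.1.** *Let $G$ be $\mathsf C$-free, let $0<\gamma\le1/24$, and let $S\subseteq V(G)$ have at least four vertices. Then $S$ contains sets $L<R$, each of size at least $\gamma^3|S|$, with $d(L,R)<\gamma$ or $d(L,R)>1-\gamma$.*

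*Proof.* Take subsets $W_1<W_2<W_3<W_4$ of $S$, each of size $\lfloor|S|/4\rfloor\ge|S|/8$. We try to embed the $i$-th vertex of $\mathsf C$ in $W_i$, for $i=1,2,3$ in turn.

At step $i$ we look for $v\in W_i$ such that, for every $j>i$, at least $\gamma|W_j|$ vertices of $W_j$ are adjacent or nonadjacent to $v$ as $\mathsf C$ requires. If there is one, we choose it and shrink each such $W_j$ to these vertices.

Three successful steps would give an induced $\mathsf C$. So at some step every vertex of $W_i$ fails, and at least a third of them fail for the same $j$. Let $L$ consist of these vertices and let $R=W_j$. Both sets have size at least $\gamma^2|S|/24\ge\gamma^3|S|$, and their density is as required. ∎

An *open triple* consists of vertices $a<b<c$ such that $ab$ and $bc$ are edges and $ac$ is not.

**Lemma 2.2.** *Let $G$ be an ordered graph and let $N\ge3$ be an integer larger than $\kappa(G)$. Every set $S$ of at least $N$ vertices contains at least $(|S|/N)^3$ open triples.*

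*Proof.* On a set $X$ with no open triple, the relation "earlier and adjacent" is a partial order. By Mirsky's theorem, $X$ is a union of $\omega(G[X])$ independent sets, so $|X|\le\kappa(G)$. Hence every $N$-subset of $S$ contains an open triple. The number of open triples in $S$ is therefore at least
$$\binom{|S|}{N}\Big/\binom{|S|-3}{N-3}\ge(|S|/N)^3.\qquad∎$$

## 3 Proof of main theorem

We prove the following form of the theorem.

**Theorem 3.1.** *Let $t$ be a sufficiently large integer. Every $\mathsf C$-free ordered graph $G$ with $1\le n\le2^{t^3/4096}$ vertices satisfies $\kappa(G)\ge n^{1/t}$.*

To obtain Theorem 1.1, take $t=\lceil16(\log n)^{1/3}\rceil\le17(\log n)^{1/3}$ and use $\max\{\alpha,\omega\}\ge\sqrt\kappa$.

The next lemma turns a fully adjacent pair into an anti-adjacent pair. The size of the new pair depends on the neighbourhoods of the original sets, and not on their sizes.

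**Lemma 3.2.** *Let $F$ be a $\mathsf C$-free ordered graph with at most $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge1$. Put $\ell=(1+\log n)^2$. Let $A$ and $D$ be fully adjacent, and let $X_0<Y_0$ be sets of size at least $s\ge48\ell\Delta$. Suppose that every vertex of $X_0$ has an earlier neighbour in $A$, and every vertex of $Y_0$ has a later neighbour in $D$. Then $F$ has two anti-adjacent sets, each of size at least $s/(4000\ell)$.*

We first derive Theorem 3.1 from this lemma.

*Proof of Theorem 3.1.* Fix $t$; all numerical inequalities below hold once $t$ exceeds an absolute constant. Let $G$ be a counterexample with the least number $n$ of vertices. Thus $\kappa(G)<n^{1/t}$, while $\kappa(X)\ge|X|^{1/t}$ for every nonempty proper subset $X$ of $V(G)$.

We have $n\ge2$, so $\kappa(G)\ge2$ and $n>2^t$. Ramsey's bound then gives $\kappa(G)>t/2$, whence $n>\kappa(G)^t>(t/2)^t$. Also $\kappa(G)<2^{t^2/4096}$. Setting $N=\max\{\kappa(G)+1,\,2^t\}$, we obtain
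$$n\ge N^{10}\qquad\text{and}\qquad N^{10/t}\le2^{t/400+10}.\tag{3.1}$$

**Claim 1.** *If $k\ge2$ disjoint nonempty sets, each of size at least $m>0$, are pairwise anti-adjacent or pairwise fully adjacent, then $k<(n/m)^{1/t}$. In particular, $G$ has no pure pair with both sets of size at least $2^{-t}n$.*

Call the sets $B_1,\dots,B_k$. In the first case their independence numbers add, and in the second their clique numbers add. Either way,
$$n^{1/t}>\kappa(G)\ge\sum_i\kappa(B_i)\ge km^{1/t}.$$

**Claim 2.** *Any disjoint sets $X,Y$ of size at least $2^{1-t}n$ satisfy $d(X,Y)>1/(4N)$.*

Suppose not. The set $X'$ of vertices of $X$ with at most $|Y|/(2N)$ neighbours in $Y$ has size at least $|X|/2$. Let $I$ be a largest independent subset of $X'$. Since $|I|<N$, the set $Y'$ of vertices of $Y$ with no neighbour in $I$ has size at least $|Y|/2$. Now $\alpha(G)\ge\alpha(G[X'])+\alpha(G[Y'])$. Therefore
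$$\kappa(G)\ge\kappa(X')+\kappa(Y')\ge2(2^{-t}n)^{1/t}=n^{1/t},$$
a contradiction.

Put $\varepsilon=2^{-t/100}$ and $\gamma=\varepsilon/8$. Note that $\varepsilon\gamma^{24}/4\ge2^{-t/3}$. The next two claims find a large sparse induced subgraph. The last step in the proof of Claim 3 is essentially the argument for crossing edges in [11], applied in the complement.

**Claim 3.** *There are sets $P<Q$, each of size at least $\gamma^{24}n$, with $d(P,Q)<\gamma$.*

Suppose not. Lemma 2.1 with parameter $\gamma^7$ then gives $P<Q$ of size at least $\gamma^{21}n$ with $d(P,Q)>1-\gamma^7$. Apply the lemma inside each of $P$ and $Q$, with parameter $\gamma$. We get $U_1<U_2$ in $P$ and $U_3<U_4$ in $Q$, each containing at least a $\gamma^3$-fraction of its parent set, with $d(U_1,U_2),d(U_3,U_4)>1-\gamma$. The bound on $d(P,Q)$ also gives $d(U_1,U_4),d(U_2,U_3)>1-\gamma$.

Call a vertex *typical* if it is nonadjacent to at most a quarter of $U_2$ and to at most a quarter of $U_4$. At least a $(1-8\gamma)$-fraction of each of $U_1$ and $U_3$ is typical. By Claim 1 there are nonadjacent typical vertices $a\in U_1$ and $c\in U_3$.

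Their common neighbours form at least half of $U_2$ and at least half of $U_4$. These two sets are fully adjacent, because a non-edge $bd$ between them would give an induced $\mathsf C$ on $a,b,c,d$. This contradicts Claim 1.

**Claim 4.** *There is a set $S$ with $|S|\ge2^{-t/3}n$ such that $G[S]$ has maximum degree at most $16\varepsilon|S|$.*

Take $P,Q$ from Claim 3. Let $P_1$ be the set of vertices of $P$ with at least $\varepsilon|P|$ later neighbours in $P$. Let $Q_1$ be the set of vertices of $Q$ with at least $\varepsilon|Q|$ earlier neighbours in $Q$.

Suppose that $|P_1|\ge|P|/2$ and $|Q_1|\ge|Q|/2$. Since $d(P,Q)<\varepsilon/8$, fewer than a quarter of the vertices of $P$ have at least $\varepsilon|Q|/2$ neighbours in $Q$, and symmetrically for $Q$. Remove all such vertices from $P_1$ and $Q_1$. By Claim 1, some edge $ad$ joins what is left of $P_1$ to what is left of $Q_1$.

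At least $\varepsilon|P|/2$ vertices $b\in P$ come after $a$, are adjacent to $a$, and are nonadjacent to $d$. At least $\varepsilon|Q|/2$ vertices $c\in Q$ come before $d$, are adjacent to $d$, and are nonadjacent to $a$. An edge $bc$ would complete an induced $\mathsf C$. So these two sets are anti-adjacent, contrary to Claim 1.

By symmetry we may therefore assume that $U=P\setminus P_1$ has more than $|P|/2$ vertices. It spans fewer than $\varepsilon|P||U|<2\varepsilon|U|^2$ edges. So at least half of its vertices have degree at most $8\varepsilon|U|$ in $G[U]$. These vertices form the required set $S$.

Partition $S$ into sets $L<R$, each of size at least $|S|/3$, and put
$$m=\lceil n/N^9\rceil,\qquad k=2\lceil N^{10/t}\rceil,\qquad\eta=\frac1{8k}.$$
By (3.1), we have $m\le2n/N^9$ and $\eta\ge2^{-t/400-15}$.

For $B\subseteq L$, let $B^+$ be the set of vertices of $L$ with an earlier neighbour in $B$. Call $B$ a *forward bud* if $|B^+|\ge\eta|L|$. For $B\subseteq R$, let $B^-$ be the set of vertices of $R$ with a later neighbour in $B$. Call $B$ a *backward bud* if $|B^-|\ge\eta|R|$.

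The next claim is the source of the gain: buds may be as small as $n/N^9$, although $\eta$ is only of order $N^{-10/t}$.

**Claim 5.** *There are $L'\subseteq L$ and $R'\subseteq R$, with $|L'|\ge|L|/2$ and $|R'|\ge|R|/2$, such that every set of at least $m$ vertices in $L'$ is a forward bud, and every set of at least $m$ vertices in $R'$ is a backward bud.*

By symmetry it suffices to find $L'$. Let $B_1,\dots,B_r$ be a maximal family of disjoint $m$-subsets of $L$ that are not forward buds. If they cover at most half of $L$, let $L'$ be the uncovered part.

Otherwise $|L|<2rm$. Since $|L|\ge n/N$, this gives $r>N^8/4\ge k$. The number of triples $(i,j,v)$ with $i\ne j$ and $v\in B_i\cap B_j^+$ is less than
$$r\eta|L|<2\eta r^2m.$$
A uniformly random $k$-set of indices contains two given indices with probability at most $k^2/r^2$. Hence some $k$-set $J$ contains both indices of fewer than $2\eta k^2m=km/4$ of these triples.

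For each $i\in J$, delete from $B_i$ all vertices that lie in $B_j^+$ for some $j\in J\setminus\{i\}$. The resulting sets are pairwise anti-adjacent, because the later end of any edge between two of the original sets has been deleted. At least $k/2$ of them keep at least $m/2$ vertices. Claim 1 gives
$$k/2<(2n/m)^{1/t}\le(2N^9)^{1/t}\le N^{10/t}\le k/2,$$
a contradiction.

**Claim 6.** *There are fully adjacent sets $A\subseteq L'$ and $D\subseteq R'$, each of size at least $m$.*

Both $L'$ and $R'$ have size at least $|S|/6\ge2^{1-t}n\ge2n/N$. By Claim 2, $d(L',R')>1/(4N)$. So at least $|R'|/(8N)$ vertices of $R'$ have at least $|L'|/(8N)$ neighbours in $L'$, and $|L'|/(8N)\ge N$ by (3.1).

Count the quadruples $(a,b,c,d)$ in which $d\in R'$ and $(a,b,c)$ is an open triple of neighbours of $d$ in $L'$. By Lemma 2.2 there are at least
$$\frac{|R'|}{8N}\left(\frac{|L'|}{8N^2}\right)^3\ge\frac{|L'|^3|R'|}{N^8}$$
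of them. So some nonadjacent pair $a<c$ occurs in at least $|L'||R'|/N^8$ quadruples.

Let $A$ be the set of common neighbours of $a$ and $c$ in $L'$ that lie between them. Let $D$ be the set of their common neighbours in $R'$. Then $|A||D|\ge|L'||R'|/N^8$, so both sets have size at least $n/N^9$, and hence at least $m$. They are fully adjacent because $G$ is $\mathsf C$-free.

We can now finish. By Claim 5, $A$ is a forward bud and $D$ is a backward bud. Apply Lemma 3.2 to $G[S]$ with
$$X_0=A^+,\qquad Y_0=D^-,\qquad s=\eta|S|/3,\qquad\Delta=16\varepsilon|S|.$$
Here $\ell=(1+\log n)^2\le t^6$. The condition $s\ge48\ell\Delta$ holds because
$$\eta\ge2^{-t/400-15}\ge2304\,t^6\,2^{-t/100}.$$
We obtain two anti-adjacent sets, each of size at least
$$\frac{\eta|S|}{12000\,t^6}\ge\frac{2^{-t/400-15-t/3}}{12000\,t^6}\,n\ge2^{-t}n.$$
This contradicts Claim 1. ∎

It remains to prove the lemma. Grouping vertices by degree and sampling at the matching rate is a standard device.

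*Proof of Lemma 3.2.* For a vertex $v$, let $A(v)$ be the set of its earlier neighbours in $A$, and $D(v)$ the set of its later neighbours in $D$. We observe:

$(\ast)$ *If $x<y$, $A(x)\not\subseteq A(y)$ and $D(y)\not\subseteq D(x)$, then $x$ and $y$ are nonadjacent.*

Indeed, take $a\in A(x)\setminus A(y)$ and $d\in D(y)\setminus D(x)$. Then $a<x<y<d$. The pairs $ax$, $yd$ and $ad$ are edges, while $ay$ and $xd$ are not. An edge $xy$ would therefore give an induced $\mathsf C$.

Suppose that $D(x)=\emptyset$ for at least half of the vertices $x\in X_0$, and $A(y)=\emptyset$ for at least half of the vertices $y\in Y_0$. These two sets are anti-adjacent by $(\ast)$, and we are done.

Otherwise at least $s/2$ vertices $v$ have both $A(v)$ and $D(v)$ nonempty. Hence there are powers of two $p,q$ such that at least $s/(2\ell)$ vertices satisfy
$$p\le|A(v)|<2p\qquad\text{and}\qquad q\le|D(v)|<2q.$$
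Among them choose sets $Z_1<Z_2$ of the same size $z\ge s/(6\ell)\ge8\Delta$.

Call $(x,y)\in Z_1\times Z_2$ *good* if $|A(x)\setminus A(y)|\ge p/2$ and $|D(y)\setminus D(x)|\ge q/2$. For fixed $x$ we have $\sum_y|A(x)\cap A(y)|\le\Delta|A(x)|$. So at most $2\Delta$ vertices $y$ violate the first condition. Likewise, for fixed $y$, at most $2\Delta$ vertices $x$ violate the second. Thus at least $z^2-4\Delta z\ge z^2/2$ pairs are good.

Form $A'\subseteq A$ by keeping each vertex with probability $1/(4p)$, and $D'\subseteq D$ by keeping each vertex with probability $1/(4q)$, all independently. Define
$$X=\{x\in Z_1:\ A(x)\cap A'\ne\emptyset,\ D(x)\cap D'=\emptyset\},$$
$$Y=\{y\in Z_2:\ A(y)\cap A'=\emptyset,\ D(y)\cap D'\ne\emptyset\}.$$
By $(\ast)$, there are no edges between $X$ and $Y$.

Let $(x,y)$ be good. The set $A'$ misses $A(y)$ with probability at least $1/2$. Independently, it meets $A(x)\setminus A(y)$ with probability at least $1-e^{-1/8}>1/9$. The corresponding bounds hold for $D'$. So $(x,y)\in X\times Y$ with probability at least $1/324$.

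It follows that $|X||Y|\ge z^2/648$ for some outcome. Since $|X|,|Y|\le z$, both sets then have size at least $z/648\ge s/(4000\ell)$. ∎

*Proof of Corollary 1.2.* We use the counting argument of Alon, Pach and Solymosi [1]. Let $H$ arise by substituting $H_2$ for a vertex $v$ of $H_1$, where both $H_1$ and $H_2$ satisfy the conclusion, and put $h=|V(H_1)|$. Let $G$ have $n$ vertices and no clique or independent set of size $K\ge2$.

For a suitable constant $C$, every set of $M=\lceil2^{C(\log K)^{3/2}}\rceil$ vertices of $G$ contains induced copies of $H_1$ and $H_2$. If $n\ge M^{h+1}$, then $G$ has at least $(n/M)^h$ copies of $H_1$, by the count in Lemma 2.2. Some copy of $H_1-v$ therefore has at least $n/M^h\ge M$ extensions to a copy of $H_1$. The extending vertices contain a copy of $H_2$, which completes a copy of $H$.

So if $G$ has no induced $H$, then $\log n=O((\log K)^{3/2})$. The corollary follows by induction on the number of substitutions, starting from Theorem 1.1. ∎

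## 4 Conclusions

We do not know whether $2/3$ is the right exponent for $\mathsf C$. In our proof it comes from a single comparison. The buds have neighbourhoods of relative size about $\kappa(G)^{-O(1/t)}$, and this must exceed $2^{-t}$.

The larger question is whether the exponent in the Erdős–Hajnal theorem can always be raised.

**Problem 4.1.** *Is there, for every graph $H$, a constant $c>0$ such that all large $n$-vertex graphs with no induced $H$ have a clique or an independent set of size $2^{(\log n)^{1/2+c}}$?*

Claims 1, 2 and 5 make no use of the forbidden graph, so buds are available in general. What is special about $\mathsf C$ is that the two vertices placed last are each attached to only one bud. For a general $H$, one would need many vertices with neighbours in several pairwise fully adjacent buds at once. We have not been able to show that such vertices exist. The six-cycle, whose complement consists of two triangles joined by a matching, is a natural case to try next.
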